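\documentclass[a4paper,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bb}{\mathfrak B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lam}{\lambda}
\newcommand{\gs}{\langle s\rangle}

\title{On the cohomology and the depth of orthogonal invariants in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

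\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an orthogonal space of even dimension $m=2r$ over an algebraically closed field $K$ of characteristic two. In this case the Brauer algebra $\bb_n(m)$ does not in general map onto $\End_{O(V)}(V^{\otimes n})$. We show that both fundamental theorems of invariant theory reappear in every positive cohomological degree. For each $i\geq 1$ the Brauer algebra maps onto $\Ext^i_{O(V)}(V^{\otimes n},V^{\otimes n})$, and the kernel is generated by the sum of all Brauer diagrams on $r$ strands. Likewise $H^i(O(V),K[V^n])$ is a polynomial extension of the ring of vector invariants of $Sp_{m-2}$. Both results come from a localization theorem which compares the rational cohomology of $O_m$ with that of $Sp_{m-2}$. As an application we find the depth of $K[V^n]^{O(V)}$ and all its local cohomology modules below the top one. This ring is always factorial and $F$-pure, but it is Cohen--Macaulay if and only if $n\leq m+1$.
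\end{abstract}

\section{Introduction}

Let $n$ be a positive integer. A Brauer $n$-diagram is a perfect matching of $2n$ vertices, drawn in two rows of length $n$. For a field $K$ and $x\in K$, the Brauer algebra $\bb_n(x)$ has the set $\Bd_n$ of these diagrams as a basis. One multiplies two diagrams by placing the first above the second and replacing each closed loop by the scalar $x$. If $V$ is an $m$-dimensional space with a nondegenerate quadratic form $q$, whose polar form $b$ is also nondegenerate, then $\bb_n(m)$ acts on tensor space, and one obtains Brauer's homomorphism
$$\varphi:\bb_n(m)\longrightarrow\End_{O(V)}(V^{\otimes n}).$$

Over an infinite field of characteristic other than two, $\varphi$ is surjective (\cite{Br}, \cite{DP}, \cite{DH}). This is the first fundamental theorem for $O(V)$, and the second asks for the kernel. Lehrer and Zhang \cite{LZ} showed that in characteristic zero the kernel is generated by one explicit element. Hu and Xiao \cite{HX2} took up the same question in odd characteristic, having earlier treated the symplectic group \cite{HX1}.

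Characteristic two is excluded from all of this work on $O(V)$, and for good reasons. Domokos and Frenkel (\cite{DF1}, \cite{DF2}) found indecomposable multilinear invariants of arbitrarily high degree. In particular, for even $m$ the map $\varphi$ is not surjective once $n>m/2$. Moreover, for even $m$ the number of components of $O(V)$ is equal to the characteristic. So the usual vanishing of higher cohomology fails, as Touz\'e points out in \cite[\S3.3]{To}. For the same reason the known proofs that classical rings of vector invariants are Cohen--Macaulay (\cite{HE}, \cite{Ku}, \cite{Ha}) do not reach this case. They cover the connected classical groups in all characteristics and $O(V)$ in characteristic other than two. As far as we know, neither the higher cohomology nor the depth has been determined in the remaining case. We determine both.

From now on $K$ is algebraically closed of characteristic two and $m=2r\geq 2$. Modules for algebraic groups, and their cohomology, are rational.

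\begin{definition}\label{keydfn}
For $n\geq r$, let $E\in\bb_n(m)$ be the sum of all Brauer $n$-diagrams whose last $n-r$ strands are vertical, each joining a top vertex to the vertex directly below it. For $n<r$ put $E=0$. Let $t\in H^1(O(V),K)$ be the class of the Dickson homomorphism $O(V)\to\Z/2\Z\subset K$.
\end{definition}

Our first result is a Schur--Weyl duality in positive degrees.

\begin{theorem}\label{thmA}
For all $n\geq1$ and $i\geq 1$, the map
$$\varphi_i:\bb_n(m)\longrightarrow\Ext^i_{O(V)}(V^{\otimes n},V^{\otimes n}),\qquad D\longmapsto t^i\varphi(D),$$
is surjective, and $\Ker\varphi_i$ is the two-sided ideal generated by $E$.
\end{theorem}

This is the multilinear part of a statement about polynomial functions. For $(u_1,\dots,u_n)\in V^n$ write $q_a=q(u_a)$ and $b_{ac}=b(u_a,u_c)$. Let $(B_{ac})$ be a generic alternating $n\times n$ matrix, let $Q_1,\dots,Q_n$ be further indeterminates, and put
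$$P:=K[Q_a,B_{ac}]\big/\bigl(\text{principal Pfaffians of order $m$ of }(B_{ac})\bigr).$$

\begin{theorem}\label{thmB}
For all $n\geq 1$ and $i\geq1$, the rule $f(Q,B)\mapsto t^if(q,b)$ defines an isomorphism
$$P\xrightarrow{\ \sim\ }H^i\bigl(O(V),K[V^n]\bigr).$$
\end{theorem}

Theorem \ref{thmB} has consequences for the ring of invariants $A:=K[V^n]^{O(V)}$ itself. Let $\fm$ be its ideal of elements without constant term, and put
$$d:=mn-\binom m2,\qquad e:=(m-1)n-\binom{m-1}2 .$$
Thus $d-e=n-m+1$. We shall see that $P$ is a quotient ring of $A$, and that $\dim A=d$ and $\dim P=e$ when $n\geq m$.

\begin{theorem}\label{thmC}
The ring $A$ is factorial and $F$-pure. It is Cohen--Macaulay if and only if $n\leq m+1$. If $n\geq m+1$, then $\depth A=e+2$ and
$$H^i_{\fm}(A)\cong H^e_{\fm}(P)\neq0\qquad\text{for all $i$ with } e+2\leq i<d.$$
\end{theorem}

So the even orthogonal groups in characteristic two are an exception to the rule that classical rings of vector invariants are Cohen--Macaulay. The defect $\dim A-\depth A=n-m-1$ grows with the number of vectors.

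Pfaffians of order $m$ are the relations among the vector invariants of $Sp_{m-2}$, and the next theorem explains why this group appears. Fix a reflection $s\in O(V)$. Since $(1+s)^2=0$, we can attach to every $O(V)$-module $M$ the space
$$\Phi(M):=\Ker(1+s)/\im(1+s).$$
In particular $U:=\Phi(V)$ is a symplectic space of dimension $m-2$.

\begin{theorem}\label{thmD}
The space $\Phi(M)$ is an $Sp(U)$-module in a natural way, and $\Phi$ is a symmetric monoidal functor. Suppose that $M$ is finite dimensional.
\begin{enumerate}
\item[(1)] If $H^j(SO(V),M)=0=H^j(Sp(U),\Phi(M))$ for all $j>0$, then for each $i\geq 1$ the maps
$$H^i(O(V),M)\xleftarrow{\ t^i\ }M^{O(V)}\longrightarrow\Phi(M)^{Sp(U)}$$
are surjective and have the same kernel, namely $(1+s)M^{SO(V)}$.
\item[(2)] In general, for all large $i$ the space $H^i(O(V),M)$ has a finite filtration whose $j$-th quotient is a subquotient of $H^j(Sp(U),\Phi(M))$.
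\end{enumerate}
\end{theorem}

The functor $\Phi$ is Tate cohomology for $\gs$, also known as the Brauer construction. The idea of using it to pass from one reductive group to another comes from Smith theory, as developed by Treumann \cite{Tr} and by Treumann and Venkatesh \cite{TV}. On the level of characters, the passage from $O_m$ to $Sp_{m-2}$ is a case of Jantzen's twining formula \cite{J1}. For the negative part of a quantum group, a related reduction modulo orbit sums was made by Shoji and Zhou \cite{SZ}. What we add is the comparison of rational cohomology. It rests on applying $\Phi$ to a \emph{bounded} complex attached to a Borel subgroup. The step from cohomology to depth follows the method of Ellingsrud and Skjelbred \cite{ES} for cyclic groups.

As byproducts we obtain the higher cohomology of tensor products of induced modules (Corollary \ref{cor:ind}) and the cohomology over $\Z$ (Corollary \ref{cor:Z}). We do not give generators of $A$ itself, and for a module outside the hypothesis of Theorem \ref{thmD}(1) we obtain only the bound in (2).

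Section 2 collects what we need about Brauer diagrams, symplectic invariants and good filtrations. Section 3 proves Theorem \ref{thmD}. Theorems \ref{thmA} and \ref{thmB} are deduced in Section 4, and Theorem \ref{thmC} in Section 5.

\section{The Brauer algebra and symplectic invariants}

For $1\leq i\leq m$ put $i':=m+1-i$. Choose a basis $v_1,\dots,v_m$ of $V$ such that
$$q\Bigl(\sum_i a_iv_i\Bigr)=\sum_{i=1}^ra_ia_{i'},\qquad b(v_i,v_j)=\delta_{i',j}.$$
All reflections are conjugate. We take $s$ to be the one which exchanges $v_r$ and $v_{r'}$ and fixes $v_i$ for all $i$ in
$$I:=\{1,\dots,m\}\setminus\{r,r'\}.$$
Then $U=\Phi(V)$ is identified with the span of the $v_i$, $i\in I$, equipped with the alternating form $b$. We write
$$O:=O(V),\qquad G:=SO(V),\qquad G':=Sp(U),\qquad \tau:=1+s.$$
Here $G$ is the identity component of $O$, and $O=G\rtimes\gs$. When $r=1$, the group $G$ is a torus and $G'$ is trivial.

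The form $b$ identifies the $O$-module $\End(V^{\otimes n})$ with the space of multilinear functions on $V^{2n}$. The $2n$ arguments correspond to the vertices of a diagram, and
\begin{equation}\label{eq:mono}
\varphi(D)=\prod_{\{a,c\}\text{ an edge of }D}b_{ac}\qquad(D\in\Bd_n).
\end{equation}

Let $S$ be a set of $m$ vertices and $\beta$ a perfect matching of the other vertices. Let $E(S,\beta)$ be the sum of all diagrams which contain $\beta$. There are no signs in characteristic two, so $\varphi(E(S,\beta))$ is the Pfaffian of $(b_{ac})_{a,c\in S}$ multiplied by the monomial belonging to $\beta$. The following lemma is known (cf.\ \cite[Corollary 5.9]{HX1}). We include the short proof.

\begin{lemma}\label{lem:ideal}
Every $E(S,\beta)$ lies in the two-sided ideal generated by $E$.
\end{lemma}

\begin{proof}
Turning diagrams upside down is an anti-automorphism which fixes $E$. So we may assume that $S$ has at least $r$ vertices in the top row. After multiplying on the left by a permutation, we may assume that $S$ contains the set $S_0$ of the first $r$ top vertices. Let $D$ be a diagram consisting of $\beta$ and $r$ edges which join $S_0$ to $S\setminus S_0$.

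In the product $ED$, the first $r$ bottom vertices of $E$ are connected through $D$ to the vertices in $S\setminus S_0$. No loop arises, and each perfect matching of $S$ occurs exactly once. Hence $ED=E(S,\beta)$.
\end{proof}

We shall use the two fundamental theorems for the symplectic group, which hold in every characteristic.

\begin{theorem}\label{thm:DP}{\rm(\cite[\S6]{DP})}
The algebra $K[U^n]^{G'}$ is generated by the pairings $b_{ac}$, $a<c$. Its ideal of relations is generated by the principal Pfaffians of order $\dim U+2=m$.
\end{theorem}

Recall that a module for a connected reductive group has a \emph{good filtration} if it is filtered by induced modules $\nabla(\lam)$. Such a module has no higher cohomology \cite[II.4.16]{J2}. By the theorem of Donkin and Mathieu, tensor products of such modules again have good filtrations \cite[II.4.21]{J2}.

\begin{lemma}\label{lem:good}
Each multihomogeneous component of $K[V^n]$ has a good filtration as a $G$-module. Each multihomogeneous component of $K[U^n]$ has a good filtration as a $G'$-module.
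\end{lemma}

\begin{proof}
This is clear for $r=1$, so let $r\geq 2$. It suffices to treat the symmetric powers $S^k(V^*)$ and $S^k(U^*)$. The quadric $X=\{q=0\}\subset\mathbb P(V)$ is a partial flag variety of $G$. Therefore
$$S^k(V^*)/qS^{k-2}(V^*)\cong H^0(X,\mathcal O(k))$$
is an induced module, and the first claim follows by induction on $k$. The space $\mathbb P(U)$ is a partial flag variety of $G'$, so $S^k(U^*)$ is itself an induced module.
\end{proof}

This proof is valid in any characteristic. The last result that we quote will be needed only in Section 5.

\begin{theorem}\label{thm:Ha}{\rm(Hashimoto \cite{Ha})}
Let $\Gamma$ be a connected reductive group over an algebraically closed field of positive characteristic, and let $W$ be a finite dimensional $\Gamma$-module. If $K[W]$ has a good filtration, then $K[W]^\Gamma$ is strongly $F$-regular. In particular it is Cohen--Macaulay and $F$-pure.
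\end{theorem}

\section{The localization theorem}

In this section we prove Theorem \ref{thmD}. The definition of $\Phi$ makes sense for any $K\gs$-module. We write $[x]$ for the class of an $s$-fixed element $x$.

\begin{lemma}\label{lem:tate}
Let $L$ and $M$ be $K\gs$-modules.
\begin{enumerate}
\item[(1)] If $s$ permutes a basis of $M$, then the classes of the fixed basis vectors form a basis of $\Phi(M)$.
\item[(2)] The map $[x]\otimes[y]\mapsto[x\otimes y]$ is an isomorphism from $\Phi(L)\otimes\Phi(M)$ onto $\Phi(L\otimes M)$.
\item[(3)] For $i\geq1$ we have $H^i(\gs,M)=\Phi(M)$. Multiplication by the $i$-th power of the generator of $H^1(\gs,\F_2)$ is the quotient map $M^{s}\to\Phi(M)$.
\item[(4)] If $L\subseteq M$ is a submodule, there is an exact sequence
$$\Phi(L)\to\Phi(M)\to\Phi(M/L)\to\Phi(L)\to\Phi(M).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. Every module over $K\gs=K[\tau]/(\tau^2)$ is a direct sum of trivial and free modules, so it has a basis as in (1). This gives (2). Part (3) follows from the free resolution of $K$ in which all differentials are $\tau$, and (4) is the long exact cohomology sequence.
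\end{proof}

The isomorphism in (2) respects associativity and the symmetry of the tensor product. So $\Phi$ takes a commutative Hopf algebra with an action of $s$ to a commutative Hopf algebra, and it takes equivariant comodules to comodules. We apply this to $K[G]$, on which $s$ acts by conjugation.

Let $x_{ij}$ be the matrix entries on $G$, and let $y_{ij}$ ($i,j\in I$) be those on $G'$. The action of $s$ exchanges the indices $r$ and $r'$. For $i,j\in I$, the terms with $k=r$ and $k=r'$ add up to an element of $\im\tau$ in each of the sums
$$\sum_kx_{ki}x_{k'j}=\delta_{i',j},\qquad \sum_kx_{ik}\otimes x_{kj}=\Delta(x_{ij}).$$
Hence $([x_{ij}])_{i,j\in I}$ is a symplectic matrix over $\Phi(K[G])$, and we get a homomorphism of Hopf algebras
$$\theta:K[G']\longrightarrow\Phi(K[G]),\qquad y_{ij}\longmapsto[x_{ij}].$$

Let $T$, $N$ and $N^-$ be the groups of diagonal, upper unitriangular and lower unitriangular matrices in $G$. Then $B:=TN$ is a Borel subgroup, and $s$ normalizes each of these groups. Define $T'$, $N'$, $N'^-$ and $B'$ in $G'$ in the same way. The formula for $\theta$ also defines Hopf algebra maps
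\begin{gather*}
\theta_T:K[T']\to\Phi(K[T]),\qquad\theta_N:K[N']\to\Phi(K[N]),\\
\theta_{N^-}:K[N'^-]\to\Phi(K[N^-]).
\end{gather*}

\begin{lemma}\label{lem:N}
The maps $\theta_T$, $\theta_N$ and $\theta_{N^-}$ are isomorphisms.
\end{lemma}

\begin{proof}
The characters $x_{11}^{a_1}\cdots x_{rr}^{a_r}$ form a basis of $K[T]$, and $s$ changes the sign of $a_r$. So the fixed characters are exactly the characters of $T'$. This settles $\theta_T$.

The transpose of an element of $O$ lies in $O$. Therefore
$$\sum_{k=1}^rx_{ik}x_{ik'}=0,\qquad\sum_{k=1}^mx_{ik}x_{jk'}=\delta_{i',j}.$$
On $N$ these identities give
\begin{align}
x_{ii'}&=\sum_{i<k\leq r}x_{ik}x_{ik'}&&(i\leq r),\label{eq:anti}\\
x_{ji'}&=\sum_{i<k\leq j'}x_{ik}x_{jk'}&&(i<j<i').\notag
\end{align}
By induction on the column index, $K[N]$ is generated by the $x_{ij}$ with $i<j<i'$. There are $r(r-1)=\dim N$ of them, so they are algebraically independent.

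Now $s$ exchanges $x_{ir}$ and $x_{ir'}$ for $i<r$, and it fixes the other generators. By Lemma \ref{lem:tate}(1), $\Phi(K[N])$ is the polynomial ring on the $(r-1)^2$ elements
$$[x_{ij}]\quad(i<j<i',\ j\in I),\qquad [x_{ir}x_{ir'}]\quad(i<r).$$
Those of the first kind lie in the image of $\theta_N$ by definition. Those of the second kind do so by \eqref{eq:anti}. Thus $\theta_N$ is a surjection between domains of the same dimension $(r-1)^2$, and so it is an isomorphism. Transposition gives the result for $N^-$.
\end{proof}

\begin{theorem}\label{thm:hopf}
The map $\theta:K[G']\to\Phi(K[G])$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $f\in K[G]$ and $f'\in K[G']$ be the products of the leading principal minors of sizes $1,\dots,r-1$. Then $f$ is fixed by $s$, and $\theta(f')=[f]$.

The set where $f\neq 0$ is a union of cells $N^-wB$. A cell occurs in it exactly when $w$ fixes the indices $1,\dots,r-1$, and in the Weyl group of $G$ this forces $w=1$. The same holds for $f'$ and $G'$. Multiplication therefore gives isomorphisms
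\begin{align*}
K[G]_f&\cong K[N^-]\otimes K[T]\otimes K[N],\\
K[G']_{f'}&\cong K[N'^-]\otimes K[T']\otimes K[N'],
\end{align*}
the first of which is $s$-equivariant. As localization is exact, $\Phi(K[G]_f)=\Phi(K[G])_{[f]}$. Since $\theta$ is a Hopf algebra map, its localization at $f'$ is $\theta_{N^-}\otimes\theta_T\otimes\theta_N$. This is an isomorphism by Lemma \ref{lem:N}.

So the homomorphism of group schemes $\pi:\Spec\Phi(K[G])\to G'$ is an isomorphism over the open set $\Omega=N'^-B'$. The image of $\pi$ on $K$-points is a subgroup which contains $\Omega(K)$. It is therefore all of $G'(K)$, because $G'$ is connected. By translation, $\pi$ is an isomorphism over $g\Omega$ for every $g\in G'(K)$. These open sets cover $G'$.
\end{proof}

If $M$ is an $O$-module, then its coaction $M\to M\otimes K[G]$ is $s$-equivariant. Applying $\Phi$ and Theorem \ref{thm:hopf} makes $\Phi(M)$ a $G'$-module. This structure is functorial and compatible with Lemma \ref{lem:tate}(2), and $\Phi(V)=U$ is the natural module. This proves the first assertion of Theorem \ref{thmD}.

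We turn to cohomology. Let $\fa\subset K[N]$ be the augmentation ideal, on which $T\gs$ acts by conjugation. For an $O$-module $M$, let $C(M)$ be the $T$-invariant part of the normalized Hochschild complex of $N$. Its terms are
$$C^j(M)=(M\otimes\fa^{\otimes j})^T\qquad(j\geq0).$$
Its differential $\partial$ is built from the coaction on $M$ and the comultiplication of $K[N]$, so it commutes with $s$. By \cite[I.4.16, I.6.9, II.4.7]{J2},
\begin{equation}\label{eq:coh}
H^j(C(M))=H^j(N,M)^T=H^j(B,M)=H^j(G,M).
\end{equation}
For a $G'$-module $L$, define $C'(L)$ in the same way from $N'$ and $T'$. It computes $H^*(G',L)$.

\begin{lemma}\label{lem:complex}
There is a natural isomorphism of complexes $\Phi(C(M))\cong C'(\Phi(M))$. If $M$ is finite dimensional, then $C^j(M)=0$ for all large $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:N}, the map $\theta_N$ identifies $\Phi(\fa)$ with the augmentation ideal of $K[N']$. It respects weights and comultiplication. Hence, by Lemma \ref{lem:tate}(2), $\Phi$ takes the normalized Hochschild complex of $N$ with coefficients in $M$ to that of $N'$ with coefficients in $\Phi(M)$.

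For any $T\gs$-module $W$ we have $\Phi(W)=\bigoplus_{s\mu=\mu}\Phi(W_\mu)$, where $W_\mu$ is the $\mu$-weight space. The $s$-fixed weights are the weights of $T'$, so $\Phi(W^T)=\Phi(W)^{T'}$. This proves the first statement.

Every weight of $\fa^{\otimes j}$ is a sum of at least $j$ roots, all of the same sign. Since $M$ has only finitely many weights, zero is not a weight of $M\otimes\fa^{\otimes j}$ for large $j$.
\end{proof}

The functor $\Phi$ is not exact. The next lemma shows how boundedness makes up for this.

\begin{lemma}\label{lem:key}
Let $C=(C^0\to C^1\to\cdots)$ be a bounded complex of $K\gs$-modules. Suppose that $H^j(C)=0=H^j(\Phi(C))$ for all $j>0$. Then the natural map $\Phi(H^0(C))\to H^0(\Phi(C))$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $Z^j$ be the kernel of $\partial^j:C^j\to C^{j+1}$. We show by descending induction on $j$ that $\Phi(Z^j)\to\Phi(C^j)$ is injective with image $\Ker\Phi(\partial^j)$. This is trivial for large $j$, and the case $j=0$ is the lemma.

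Let $j\geq0$ and assume the claim for $j+1$. Since $H^{j+1}(C)=0$, the sequence
$$0\to Z^j\to C^j\to Z^{j+1}\to0$$
is exact. The map $\Phi(\partial^j)$ factors as
$$\Phi(C^j)\xrightarrow{\ \alpha\ }\Phi(Z^{j+1})\xrightarrow{\ \iota\ }\Phi(C^{j+1}).$$
By induction $\iota$ is injective with image $\Ker\Phi(\partial^{j+1})$. This kernel equals $\im\Phi(\partial^j)$, because $H^{j+1}(\Phi(C))=0$. Hence $\alpha$ is surjective, and $\Ker\alpha=\Ker\Phi(\partial^j)$. By Lemma \ref{lem:tate}(4) the connecting map $\Phi(Z^{j+1})\to\Phi(Z^j)$ is then zero, and $\Phi(Z^j)$ maps isomorphically onto $\Ker\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
(1) By \eqref{eq:coh} and Lemma \ref{lem:complex}, the complex $C(M)$ satisfies the hypotheses of Lemma \ref{lem:key}. So the inclusion $M^G\subseteq M$ induces an isomorphism
$$M^O/\tau M^G=\Phi(M^G)\xrightarrow{\ \sim\ }\Phi(M)^{G'}.$$
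Since $M$ has no higher $G$-cohomology, the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{J2} shows that inflation $H^i(O/G,M^G)\to H^i(O,M)$ is an isomorphism. The class $t$ is inflated from the generator of $H^1(O/G,\F_2)$. Now apply Lemma \ref{lem:tate}(3).

(2) Restriction $H^*(G,M)\to H^*(B,M)$ is an isomorphism. Comparing the spectral sequences for $G\subset O$ and $B\subset B\gs$, we get $H^*(O,M)\cong H^*(B\gs,M)$. The complex $C(M)$ consists of the $B$-invariants in the normalized standard resolution of $M$ over $N$. That is a resolution by $B\gs$-modules which are $B$-acyclic. Hence $H^*(O,M)$ is the hypercohomology of $\gs$ with coefficients in $C(M)$.

Using the periodic resolution of $K$, we compute this hypercohomology from the complex whose $i$-th term is $\bigoplus_{j\leq i}C^j(M)$ and whose differential is $\partial+\tau$. As $C(M)$ is bounded, for large $i$ the space $H^i(O,M)$ is the homology of $\partial+\tau$ on $\bigoplus_jC^j(M)$. Filter this sum by the subspaces $\bigoplus_{k\geq j}C^k(M)$. The filtration is finite, and its spectral sequence has
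$$E_1^j=\Phi(C^j(M)),\qquad E_2^j=H^j(G',\Phi(M))$$
by Lemma \ref{lem:complex}. The assertion follows.
\end{proof}

\begin{corollary}
Let $M$ be a finite dimensional $O$-module. Then $\Ext^i_O(M,M)=0$ for all large $i$ if and only if $M$ is free over $K\gs$.
\end{corollary}

\begin{proof}
If $M$ is free, then $\Phi(M^*\otimes M)=0$ and Theorem \ref{thmD}(2) applies. Otherwise $M$ has a trivial direct summand over $K\gs$. Then $t^i\cdot\mathrm{id}_M$ has nonzero restriction to $\gs$ for every $i$.
\end{proof}

\section{The cohomology of $n$-tensor space}

We now apply Theorem \ref{thmD} to polynomial functions. Put
$$R:=K[V^n]^G,\qquad J:=\tau R.$$
Then $A=R^s$, and $J$ is an ideal of $A$.

\begin{lemma}\label{lem:poly}
There is an isomorphism of multigraded $G'$-algebras
$$\Phi(K[V^n])\cong K[U^n]\otimes K[Q_1,\dots,Q_n],$$
where $G'$ fixes each $Q_a$. It sends $[q_a]$ to $Q_a$, and it sends $[b_{ac}]$ to the pairing $b_{ac}$ on $U^n$.
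\end{lemma}

\begin{proof}
Let $z_{ai}$ be the $i$-th coordinate of the $a$-th vector. By Lemma \ref{lem:tate}(1), $\Phi(K[V^n])$ is the polynomial ring on the classes $[z_{ai}]$ with $i\in I$ and the classes $[z_{ar}z_{ar'}]$. Since
$$[q_a]=[z_{ar}z_{ar'}]+\sum_{i<r}[z_{ai}][z_{ai'}],$$
we can replace the generators of the second kind by the $[q_a]$. These are $G'$-invariant, by functoriality. For each $a$, the $[z_{ai}]$ span the $G'$-module $\Phi(V^*)=U^*$. Finally,
$$b_{ac}=\sum_{i\in I}z_{ai}z_{ci'}+\tau(z_{ar}z_{cr'}),$$
which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemmas \ref{lem:good} and \ref{lem:poly}, every multihomogeneous component of $K[V^n]$ satisfies the hypothesis of Theorem \ref{thmD}(1). Summing over the components, we get for each $i\geq1$
\begin{equation}\label{eq:AJ}
H^i(O,K[V^n])\cong A/J\cong K[U^n]^{G'}\otimes K[Q_1,\dots,Q_n]\cong P.
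\end{equation}
The last isomorphism is Theorem \ref{thm:DP}. By Lemma \ref{lem:poly}, the class $t^if(q,b)$ corresponds to $f(Q,B)$.
\end{proof}

Note that $A/J\cong P$ is an isomorphism of algebras. So the whole cohomology ring $H^*(O,K[V^n])$ is $A[t]/(tJ)$.

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $\Ext_O^i(V^{\otimes n},V^{\otimes n})=H^i(O,\End(V^{\otimes n}))$, which is the multilinear part of $H^i(O,K[V^{2n}])$. Apply Theorem \ref{thmB} to $2n$ vectors. The multilinear monomials in the $Q_a$ and $B_{ac}$ are exactly the monomials \eqref{eq:mono} belonging to Brauer diagrams. Hence $\varphi_i$ is surjective, and its kernel is the multilinear part of the Pfaffian ideal. In other words, $\Ker\varphi_i$ is spanned by the elements $E(S,\beta)$.

If $n<r$ there are no such elements, and $E=0$. If $n\geq r$, then $E$ is one of them. By Theorem \ref{thmD}(1), $\Ker\varphi_i$ is also the kernel of the algebra homomorphism
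$$\bb_n(m)\to\End_O(V^{\otimes n})\xrightarrow{\ \Phi\ }\End_{G'}(U^{\otimes n}),$$
so it is a two-sided ideal. Lemma \ref{lem:ideal} shows that $E$ generates it.
\end{proof}

\begin{remark}
The proof gives $\Ext_O^i(V^{\otimes n},V^{\otimes n})\cong\End_{Sp_{m-2}}(U^{\otimes n})$ for $i\geq1$. For example, these spaces vanish when $m=2$, and their dimension is the $n$-th Catalan number when $m=4$.
\end{remark}

We record two further consequences. A partition $\lam$ with at most $r-1$ parts is a dominant weight of both $G$ and $G'$. For both groups it is fixed by $-w_0$, where $w_0$ is the longest element of the Weyl group. So the induced $G$-module of highest weight $\lam$ can be realized as
$$\nabla(\lam)=\{f\in K[G]\mid f(gh)=\lam(h)f(g)\text{ for all }g\in G,\ h\in B\}.$$
It becomes an $O$-module when $s$ acts by conjugation. Define $\nabla'(\lam)\subset K[G']$ in the same way.

\begin{corollary}\label{cor:ind}
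We have $\Phi(\nabla(\lam))\cong\nabla'(\lam)$. If $\lam^{(1)},\dots,\lam^{(k)}$ are partitions with at most $r-1$ parts, then for all $i\geq1$
$$H^i\Bigl(O,\bigotimes_{a=1}^k\nabla(\lam^{(a)})\Bigr)\cong\Bigl(\bigotimes_{a=1}^k\nabla'(\lam^{(a)})\Bigr)^{G'}.$$
\end{corollary}

\begin{proof}
The inclusion $\nabla(\lam)\subset K[G]$ induces a $G'$-map $\Phi(\nabla(\lam))\to K[G']$. Applying $\Phi$ to the right coaction of $K[B]$, we see that its image lies in $\nabla'(\lam)$.

The module $\nabla'(\lam)$ is spanned by products of minors of $(y_{ij})$, with one minor on the first $l$ columns for each column of length $l$ in $\lam$ (see \cite{Do}). The same products of minors in the $x_{ij}$, $i,j\in I$, are $s$-fixed elements of $\nabla(\lam)$. So the map is onto $\nabla'(\lam)$.

Conjugation by $s$ is the diagram automorphism of $G$, and it permutes the dual canonical basis of $\nabla(\lam)$ (see \cite{Lu}). The number of fixed basis vectors is the trace of this automorphism on the corresponding complex module. By the twining formula \cite{J1} this trace is $\dim\nabla'(\lam)$. Lemma \ref{lem:tate}(1) now shows that the map is bijective. The second statement follows from Theorem \ref{thmD}(1), since both tensor products have good filtrations.
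\end{proof}

Let $O_\Z$ be the orthogonal group scheme of the form $q$ on $V_\Z=\Z^m$. Let $P_{\F_2}$ be the algebra over $\F_2$ with the same generators and relations as $P$.

\begin{corollary}\label{cor:Z}
For $i\geq1$ we have
$$H^i(O_\Z,\Z[V_\Z^n])\cong\begin{cases}P_{\F_2}&\text{if $i$ is even,}\\0&\text{if $i$ is odd.}\end{cases}$$
\end{corollary}

\begin{proof}
Let $G_\Z$ be the kernel of the Dickson homomorphism. Its cohomology groups on each homogeneous component of $\Z[V^n_\Z]$ are finitely generated \cite[II.B.5]{J2}. By Lemma \ref{lem:good}, used in every characteristic, and the universal coefficient theorem \cite[I.4.18]{J2}, they vanish in positive degrees. Put $L:=\Z[V_\Z^n]^{G_\Z}$. It follows that $L\otimes K=R$ and that $H^i(O_\Z,\Z[V_\Z^n])=H^i(\gs,L)$.

For $i\geq1$ these groups are killed by $2$ and depend only on the parity of $i$. Hence there is an exact sequence
$$0\to H^2(\gs,L)\to H^2(\gs,L/2L)\to H^3(\gs,L)\to0.$$
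By Theorem \ref{thmB} the middle term is $P_{\F_2}$, and it is spanned by the classes $t^2f(q,b)$. These classes lift to $H^2(\gs,L)$, because $t^2$, the $q_a$ and the $b_{ac}$ are defined over $\Z$. So the first map is an isomorphism and $H^3(\gs,L)=0$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

The proof has three steps. We first deal with factoriality and dimensions, then with local cohomology, and finally with the Frobenius map.

\begin{lemma}\label{lem:dims}
The ring $A$ is factorial, and it is a polynomial ring if $n\leq m$. The rings $R$ and $P$ are Cohen--Macaulay and $F$-pure. If $n\geq m$, then $\dim A=\dim R=d$ and $\dim P=e$.
\end{lemma}

\begin{proof}
The group $O$ is generated by reflections, and $K^\times$ has no element of order two. So every homomorphism $O\to K^\times$ is trivial. Now $O$ permutes the prime factors in $K[V^n]$ of any nonzero invariant, up to scalars. The product over one orbit is therefore invariant, and it is a prime element of $A$. Thus $A$ is factorial.

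The statements about the Cohen--Macaulay property and $F$-purity follow from Lemma \ref{lem:good} and Theorem \ref{thm:Ha}, since $P$ is a polynomial ring over $K[U^n]^{G'}$.

Let $n\geq m$. A tuple which spans $V$ has trivial stabilizer in $O$. Any tuple with the same values $q_a$ and $b_{ac}$ also spans $V$, and so it lies in the same orbit. Hence $\dim A=mn-\dim O=d$. The ring $R$ is finite over $A$, so it has the same dimension. The same argument for $G'$ gives
$$\dim P=n+(m-2)n-\dim G'=e.$$

For $n\leq m$, the ring $A$ is generated by the $q_a$ and $b_{ac}$ \cite[Theorem 4.9]{DF1}. When $n=m$ there are $\binom{m+1}2=d$ of these generators, so they are algebraically independent. The same then holds for $n<m$.
\end{proof}

It remains to treat $n\geq m+1$, which we assume from now on. Thus $e+2\leq d$. By \eqref{eq:AJ} we have two exact sequences of finitely generated graded $A$-modules:
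\begin{gather}
0\to A\to R\xrightarrow{\ \tau\ }J\to0,\label{eq:s1}\\
0\to J\to A\to P\to0.\label{eq:s2}
\end{gather}
The Frobenius map $F(f)=f^2$ of $R$ commutes with $\tau$. It therefore preserves $A$ and $J$, and it induces the Frobenius map of $P$. So $F$ acts on the \v Cech complexes of all four modules, and it commutes with every map in the two long exact sequences of local cohomology.

\begin{theorem}\label{thm:lc}
We have $H^i_\fm(A)=0$ for $i\leq e+1$, and $H_\fm^i(A)\cong H^e_\fm(P)$ for $e+2\leq i<d$. There is also an injective $A$-linear map $H^e_\fm(P)\to H^d_\fm(A)$ which commutes with $F$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dims}, $H^i_\fm(R)=0$ for $i\neq d$ and $H^i_\fm(P)=0$ for $i\neq e$. So \eqref{eq:s1} and \eqref{eq:s2} give the following.
\begin{enumerate}
\item[(a)] The connecting map $H^i_\fm(J)\to H^{i+1}_\fm(A)$ is bijective for $i\leq d-2$ and injective for $i=d-1$.
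\item[(b)] The map $H^i_\fm(J)\to H^i_\fm(A)$ is injective for $i\leq e$ and bijective for $i\geq e+2$.
\end{enumerate}

We have $H^0_\fm(A)=0$, as $A$ is a domain of positive dimension. Suppose that $i\leq e$ and $H^i_\fm(A)=0$. Then $H^i_\fm(J)=0$ by (b). Since $i\leq d-2$, (a) gives $H_\fm^{i+1}(A)=0$. This proves the first assertion.

In particular $H^e_\fm(A)=H^{e+1}_\fm(A)=0$. So the connecting map of \eqref{eq:s2} is an isomorphism $H^e_\fm(P)\cong H^{e+1}_\fm(J)$. For $e+1\leq i\leq d-2$, (a) and (b) give
$$H^i_\fm(J)\cong H^{i+1}_\fm(A)\cong H^{i+1}_\fm(J).$$
This proves the second assertion. It also shows that $H^e_\fm(P)\cong H^{d-1}_\fm(J)$, and this module embeds in $H^d_\fm(A)$ by (a). All the maps used commute with $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Lemma \ref{lem:dims} gives factoriality for all $n$, and it gives the whole theorem for $n\leq m$. Let $n\geq m+1$. Since $\dim P=e$, we have $H^e_\fm(P)\neq0$. So Theorem \ref{thm:lc} gives the local cohomology modules and shows that $\depth A=e+2$. As $d-e=n-m+1$, the depth equals $d$ exactly when $n=m+1$.

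It remains to prove that $A$ is $F$-pure. The canonical module of $A$ is reflexive of rank one. It is therefore free, because $A$ is factorial. By local duality $H^d_\fm(A)$ is the injective hull of $A/\fm$, so its socle is one-dimensional and lies in every nonzero submodule. In this situation $A$ is $F$-pure if and only if $F$ is injective on $H^d_\fm(A)$; see \cite{HR}.

The socle lies in the image of the embedding $H^e_\fm(P)\to H^d_\fm(A)$. Since $P$ is $F$-pure, $F$ is injective on $H^e_\fm(P)$, and so $F$ does not kill the socle. The kernel of $F$ on $H^d_\fm(A)$ is an $A$-submodule, and hence it is zero.
\end{proof}

\end{document}
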